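\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}

\DeclareMathOperator*{\colim}{\mathsf{colim}}
\DeclareMathOperator{\Fun}{\mathsf{Fun}}
\DeclareMathOperator{\Map}{\mathsf{Map}}
\DeclareMathOperator{\Alg}{\mathsf{Alg}}
\DeclareMathOperator{\Emb}{\mathsf{Emb}}
\DeclareMathOperator{\disk}{\mathsf{Disk}}
\DeclareMathOperator{\mfld}{\mathsf{Mfld}}
\DeclareMathOperator{\snglr}{\mathsf{Snglr}}
\DeclareMathOperator{\bsc}{\mathsf{Bsc}}
\newcommand{\op}{\mathsf{op}}
\def\ot{\otimes}
\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cD{\mathcal D}\def\cE{\mathcal E}
\def\cG{\mathcal G}\def\cJ{\mathcal J}\def\cM{\mathcal M}\def\cP{\mathcal P}
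\def\EE{\mathbb E}\def\NN{\mathbb N}\def\RR{\mathbb R}
\def\bH{\mathbf H}

\begin{document}

\title{Homology theories for singular manifolds, without handles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ayala, Francis and Tanaka that
factorization homology identifies disk algebras with homology theories for
structured singular manifolds. The geometric step is to build every singular
manifold from basics by collar-gluings and increasing unions. We do this by
cutting along hypersurfaces that are visible in a single chart, so that no
handle decomposition, tubular neighborhood, flow or partition of unity is
needed. The same step yields the multiplicativity of factorization homology,
while excision is reduced to one explicit open cover.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the Eilenberg--Steenrod axioms for factorization homology
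of singular manifolds. A singular $n$-manifold is locally modeled on
\emph{basics} $\RR^{n-k}\times C(Z)$. A category of basics $\cB$ prescribes
which of these models may occur and what tangential structure they carry. It
determines a symmetric monoidal quasi-category $\mfld(\cB)$ of $\cB$-manifolds,
in which the finite disjoint unions of basics span a subcategory $\disk(\cB)$.
A homology theory is a symmetric monoidal functor on $\mfld(\cB)$ that turns
collar-gluings into relative tensor products and increasing unions into
colimits.

Let $\cC^\ot$ be a symmetric monoidal quasi-category with small colimits, in
which each functor $-\ot c$ preserves filtered colimits and geometric
realizations. We give a new proof of the following result of Ayala, Francis and
Tanaka. It is Theorem~1.3 of~\cite{aft1}, and contains their Theorem~1.1 as the
case $\cB=\bsc_n$.

\begin{theorem}\label{main}
For every category of basics $\cB$, factorization homology and restriction form
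an adjoint equivalence
\[
\int\colon \Alg_{\disk(\cB)}(\cC^\ot)\rightleftarrows
\bH(\mfld(\cB),\cC^\ot)\colon\rho
\]
between $\disk(\cB)$-algebras and homology theories for $\cB$-manifolds.
\end{theorem}

The proof in~\cite{aft1} is an induction over a handle-type decomposition. That
decomposition comes from Morse theory and from tubular neighborhoods of strata,
which in turn require a resolution of singularities, tangent bundles, partitions
of unity and flows in the singular setting. Excision is derived from a
push-forward formula. The published version~\cite{aft3} keeps this plan and
draws its differential topology from~\cite{aft2}. It obtains the
multiplicativity of factorization homology from the siftedness of
$\disk(\cB)_{/X}$, proved by means of a localization theorem; see~\cite{ksw} for
a detailed proof of the latter.

We use none of these results. Since a homology theory respects increasing
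unions, there is no need for a \emph{finite} decomposition, and the following
statement is enough.

\begin{theorem}\label{gen-intro}
Every singular $n$-manifold is generated from the basics and the empty manifold
by collar-gluings and increasing sequential unions.
\end{theorem}

The idea is to treat all open subsets of a manifold at once. An open set need
not be a product near a collared hypersurface, but it is an increasing union of
open sets that are. It can therefore be cut along any collared hypersurface,
with no appeal to transversality. Cutting along spheres in charts reduces the
problem to open subsets of one basic. Cutting these near the cone point, and
then along a cubical grid, leaves only basics, manifolds of smaller depth, and
products $\RR\times V$. The last two kinds are handled by induction.

The rest of the argument takes place in presheaves on $\disk(\cB)$. We show
that the restricted Yoneda functor $X\mapsto\EE_X$ is a homology theory, by
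identifying the bar construction of a collar-gluing with the \v Cech colimit of
the cover by the complements of the slices $\{t\}\times V$. Then we apply
Theorem~\ref{gen-intro} twice. The first application builds $\EE_X$ from
representables by colimits that the tensor product of $\cC$ respects, so that
$\int A$ is a homology theory. The second shows that there are no others.

Several ingredients have precedents. Descent for $\EE$ along covers that capture
every finite subset is a standard tool of manifold calculus; see~\cite{bw}
and~\cite[\S6]{knk}, and compare~\cite[\S5.5]{ha}. For nonsingular manifolds,
Krannich and Kupers~\cite{krk} prove that $\EE$ is symmetric monoidal and sends
gluings to relative tensor products; our Lemma~\ref{monoidal} is the singular
form of their Lemma~3.9. Indexing a simplicial object by punctured intervals
appears in~\cite{sinha} and~\cite[\S3.4]{aft1}, and the cofinality argument
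of Lemma~\ref{cofinal} adapts Segal's unravelling of a category~\cite{segal}.
Induction over all open subsets is modeled on the Mayer--Vietoris arguments of
King~\cite{king} and Friedman~\cite[\S5.1]{friedman}, where one may glue along
arbitrary open sets. What we add is that such an induction can be run with
collar-gluings alone, and that it replaces both the handle theory and the
siftedness theorem. We do not reprove the finite decomposition theorem
of~\cite{aft1}: our argument uses infinite unions even for a compact manifold.

Section~2 recalls the definitions and proves Theorem~\ref{gen-intro}. Section~3
proves Theorem~\ref{main}. Section~4 contains two computations in the
coordinates of a basic, which are used in the earlier sections.

\subsection{Conventions}\label{conventions}

Topological spaces are compactly generated, and a topological category is
identified with its coherent nerve. We write $\cP(\cE)$ for presheaves of spaces
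on an essentially small quasi-category $\cE$. We write
$\cP_\sigma(\cE)\subset\cP(\cE)$ for the closure of the representables under
\emph{$\sigma$-colimits}, by which we mean geometric realizations and sequential
colimits. Beyond the basic formalism of~\cite{htt,ha}, we cite four general
results.

\begin{itemize}
\item[(L1)] \cite[Theorem A.3.1]{ha}. Let $q\mapsto E_q$ be an order-preserving
family of open subsets of a topological space $E$, indexed by a poset. If
$\{q\mid x\in E_q\}$ is weakly contractible for every $x\in E$, then $E$ is the
homotopy colimit of the $E_q$.

\item[(L2)] \cite[Theorem 4.1.3.1]{htt}. A functor $P\to Q$ is cofinal if
$P\times_Q Q_{q/}$ is weakly contractible for every $q\in Q$.

\item[(L3)] \cite[Proposition 5.3.6.2]{htt} and \cite[Proposition 4.8.1.10,
Corollary 4.8.1.12]{ha}. The quasi-category $\cP_\sigma(\cE)$ is freely
generated by $\cE$ under $\sigma$-colimits. If $\cE$ is symmetric monoidal, then
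so are $\cP_\sigma(\cE)\subset\cP(\cE)$ and the Yoneda embedding, under Day
convolution. If $\cC$ has $\sigma$-colimits and its tensor product preserves
them in each variable, then restriction
\[
\Fun^\ot_\sigma(\cP_\sigma(\cE),\cC)\longrightarrow\Fun^\ot(\cE,\cC)
\]
is an equivalence, where the subscript selects the functors preserving
$\sigma$-colimits. The same statements hold for $\cP(\cE)$ and all small
colimits.

\item[(L4)] \cite[Corollary 7.3.2.7]{ha}. The right adjoint of a symmetric
monoidal functor is lax symmetric monoidal, and the unit and counit are monoidal
transformations.
\end{itemize}

\section{Singular manifolds and their decompositions}

In this section we recall the geometric objects of~\cite[\S2]{aft1} and show
that they are generated by basics.

\subsection{Singular manifolds}\label{defs}

The definition is by induction on depth. The only singular manifold of dimension
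$-1$, or of depth $-1$, is empty. A \emph{basic} of dimension $n$ and depth $k$
is
\[
U=\RR^d\times C(Z),\qquad d=n-k,
\]
where $Z$ is a compact singular $(k-1)$-manifold and $C(Z)$ is its open cone,
with $C(\emptyset)$ a point. We write points of $U$ as $[u,s,z]$ with $s\geq0$,
and call the point $0$ where $u=0$ and $s=0$ the \emph{center}. The subset
$\{s>0\}=\RR^d\times\RR_{>0}\times Z$ has depth less than $k$.

A morphism to $U$ from a basic of smaller depth is a morphism to $\{s>0\}$, and
there are none from a basic of greater depth. A morphism between basics of equal
depth is an open embedding obtained, by collapsing the region $s\leq0$ onto
$\RR^d$, from a morphism
\[
\RR^d\times\RR\times Z\longrightarrow\RR^d\times\RR\times Z'.
\]
On that region the latter must have the form
$(u,s,z)\mapsto(f(u),s'(u,s,z),g_u(z))$, where $s'\leq0$, $f$ is a smooth
embedding, and $g$ is a family of morphisms with $g_0$ invertible.

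A \emph{singular $n$-manifold} is a second countable Hausdorff space with a
maximal atlas of $n$-dimensional basics. It has depth at most $k$ if all its
charts do. Morphisms are the open embeddings that carry charts to charts. With
the weak $C^\infty$ topology they form spaces $\Emb(X,Y)$, and we obtain
topological categories $\bsc_n\subset\snglr_n$.

We use only the following features, which are read off from the definition.
\begin{itemize}
\item[(S1)] Singular manifolds are locally compact. Their structures restrict to
open subsets and glue along open covers. For an open embedding, being a morphism
is a local condition.

\item[(S2)] The product $M\times X$ with a smooth manifold is a singular
manifold, of no greater depth than $X$, and is continuously functorial in both
factors. Given a smooth function $\lambda\colon M\to\RR_{>0}$ and an increasing
smooth embedding $b\colon\RR\to\RR$ with $b(0)=0$, the formula
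\[
[u,s,z]\longmapsto[u,\lambda(u)b(s),z]
\]
is an endomorphism of $M\times C(Z)$, depending continuously on $b$. Indeed, the
same formula on $M\times\RR\times Z$ is a lift of the required form.

\item[(S3)] Composition and evaluation are continuous, and the continuity of a
family of morphisms is tested locally in charts. In particular $\Emb(Y,O)$ is a
subspace of $\Emb(Y,X)$ when $O\subset X$ is open.
\end{itemize}

The next lemma is proved in \S\ref{polar-proof}.

\begin{lemma}[Polar coordinates]\label{polar}
For each basic $U$ of dimension $n$ there are a proper continuous function
$\nu\colon U\to[0,\infty)$, a singular $(n-1)$-manifold $\Sigma$, and an
isomorphism $\{\nu>0\}\cong\RR_{>0}\times\Sigma$ whose first coordinate is
$\nu$.
\end{lemma}

\subsection{Collar-gluings}\label{gluings}

\begin{definition}\label{collar}
A \emph{collar-gluing} $X=X_-\cup_{\RR\times V}X_+$ consists of a continuous map
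$h\colon X\to[-\infty,\infty]$, a singular $(n-1)$-manifold $V$, and an
isomorphism $h^{-1}(\RR)\cong\RR\times V$ with first coordinate $h$. Its
\emph{pieces} are $X_-=\{h<\infty\}$ and $X_+=\{h>-\infty\}$, and its
\emph{collar} is their intersection $\RR\times V$.
\end{definition}

Suppose that a continuous map $f\colon X\to[-\infty,\infty]$ is, over an
interval $(a,b)$, isomorphic to a projection $(a,b)\times V\to(a,b)$.
Reparametrizing the interval exhibits $X$ as a collar-gluing with pieces
$\{f<b\}$ and $\{f>a\}$. We call this \emph{cutting along $f$ over $(a,b)$}.

\begin{definition}
An isomorphism-invariant class $\cG$ of singular $n$-manifolds is
\emph{saturated} if it contains
\begin{itemize}
\item[(a)] the empty manifold and every basic;
\item[(b)] every collar-gluing whose pieces and collar lie in $\cG$;
\item[(c)] every union of open subsets $X_0\subset X_1\subset\cdots$ that lie in
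$\cG$.
\end{itemize}
\end{definition}

Here is the precise form of Theorem~\ref{gen-intro}.

\begin{theorem}\label{generation}
A saturated class contains every singular $n$-manifold.
\end{theorem}

Fix a saturated class $\cG$. Call a singular manifold \emph{hereditary} if all
of its open subsets lie in $\cG$.

\begin{observation}\label{lindelof}
If $X$ has an open cover all of whose finite unions lie in $\cG$, then
$X\in\cG$. To see this, pass to a countable subcover and apply~(c).
\end{observation}

\begin{lemma}\label{cut}
Let $X=X_-\cup_{\RR\times V}X_+$ be a collar-gluing and let $O\subset X$ be
open. If $O\cap X_-$ and $O\cap X_+$ are hereditary, then so is $O$.
\end{lemma}

\begin{proof}
The hypothesis passes to open subsets of $O$, so it suffices to show that
$O\in\cG$. Cover $O$ by those of its open subsets that have one of the forms
\[
(-a,a)\times W\qquad\text{or}\qquad O\cap\{|h|>a\},
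\]
with $a>0$ and $W\subset V$ open. Let $N$ be a finite union of such sets. Choose
$\epsilon>0$ smaller than every $a$ that occurs, and let $V'$ be the union of
the sets $W$ that occur. Then
\[
N\cap\{|h|<\epsilon\}=(-\epsilon,\epsilon)\times V',
\]
so we may cut $N$ along $h$ over $(-\epsilon,\epsilon)$. The pieces and the
collar are open subsets of $O\cap X_-$ or of $O\cap X_+$. Hence $N\in\cG$, and
Observation~\ref{lindelof} applies.
\end{proof}

\begin{lemma}\label{local}
If every chart of $X$ is hereditary, then $X\in\cG$.
\end{lemma}

\begin{proof}
By a \emph{ball} we mean a subset $\{\nu<r\}$ of a chart $U\subset X$, where
$0<r<\infty$ and $\nu$ is as in Lemma~\ref{polar}. The balls cover $X$. By
Observation~\ref{lindelof} it suffices to show that finite unions of balls are
hereditary. We use induction on the number of balls, starting from the empty
union.

Let $O=Y\cup\{\nu<r\}$ with $Y$ open and hereditary. Extend $\nu$ by $\infty$
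outside its chart $U$. The extension is continuous, since the sets
$\{\nu\leq c\}$ with $c<\infty$ are compact and thus closed in $X$. Cut $X$
along $\nu$ over $(r,r+1)$. Then $O\cap X_-\subset U$ and $O\cap X_+\subset Y$,
so $O$ is hereditary by Lemma~\ref{cut}.
\end{proof}

\begin{lemma}\label{grid}
Suppose that $\RR\times V\in\cG$ for every singular $(n-1)$-manifold $V$. Then
$\Omega\times C(Z)\in\cG$ for every $n$-dimensional basic $\RR^d\times C(Z)$ and
every open subset $\Omega\subset\RR^d$.
\end{lemma}

\begin{proof}
For $d=0$ this is~(a), so let $d>0$. By Observation~\ref{lindelof} we may assume
that $\Omega$ is a finite union of bounded open boxes with rational vertices.
After a dilation the vertices are integral. Choose an integral box
$\prod_j(a_j,b_j)$ containing $\Omega$, and use induction on $\sum_j(b_j-a_j)$.

Suppose that $b_j-a_j\geq3$ for some $j$. Since the vertices are integral,
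$\Omega$ is a product over the interval $a_j+1<u_j<a_j+2$. Cut
$\Omega\times C(Z)$ along $u_j$ over this interval. Both pieces are of the same
kind and fit in smaller boxes, and the collar lies in $\cG$ by hypothesis.

Otherwise an integral translation moves $\Omega$ into $(-1,1)^d$. Apply in each
coordinate a diffeomorphism $(-1,1)\cong\RR$ that fixes $0$. Now $\Omega$ is a
union of products whose factors are $\RR_{<0}$, $\RR_{>0}$ or $\RR$, so it is
invariant under dilations. If $0\in\Omega$, then $\Omega=\RR^d$ and
$\Omega\times C(Z)$ is a basic. If not, then
\[
\Omega\times C(Z)\cong\RR\times\bigl((\Omega\cap S^{d-1})\times C(Z)\bigr),
\]
which lies in $\cG$ by hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{generation}]
We use induction on $n$, the case $n=-1$ being~(a). Multiplication by $\RR$
preserves basics, collar-gluings and increasing unions. The class
$\{V\mid\RR\times V\in\cG\}$ of singular $(n-1)$-manifolds is therefore
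saturated, and so the hypothesis of Lemma~\ref{grid} holds.

Next we use induction on depth. Let $k\geq0$, and suppose that $\cG$ contains
all singular $n$-manifolds of depth less than $k$; these are then hereditary. By
Lemma~\ref{local}, it suffices to show that every open subset $O$ of a basic
$\RR^d\times C(Z)$ of depth $k$ lies in $\cG$.

Since $Z$ is compact, $O$ is covered by those of its open subsets that have one
of the forms
\[
W\times\{s<a\}\qquad\text{or}\qquad O\cap\{s>a\},
\]
with $a>0$ and $W\subset\RR^d$ open. Let $N$ be a finite union of such sets.
Choose $\epsilon>0$ smaller than every $a$ that occurs, and let $\Omega$ be the
union of the sets $W$ that occur. Then, by~(S2),
\[
N\cap\{s<\epsilon\}=\Omega\times\{s<\epsilon\}\cong\Omega\times C(Z).
\]
Cut $N$ along $s$ over $(\epsilon/2,\epsilon)$. The displayed piece lies in
$\cG$ by Lemma~\ref{grid}. The other piece and the collar are contained in
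$\{s>0\}$, so they have depth less than $k$. Hence $N\in\cG$, and $O\in\cG$ by
Observation~\ref{lindelof}.
\end{proof}

\subsection{Tangential structures}\label{structures}

A \emph{category of basics} is a right fibration $\cB\to\bsc_n$, regarded as an
object of $\cP(\bsc_n)$. Using the restricted Yoneda functor, one sets
\[
\mfld(\cB)=\snglr_n\times_{\cP(\bsc_n)}\cP(\bsc_n)_{/\cB}.
\]
Because basics are connected, a $\cB$-structure on a disjoint union amounts to a
$\cB$-structure on each summand, and $\sqcup$ makes $\mfld(\cB)$ symmetric
monoidal. The objects lying over finite disjoint unions of basics span the full
symmetric monoidal subcategory $\disk(\cB)$.

The projection $\mfld(\cB)\to\snglr_n$ is pulled back from a slice projection,
so it is a right fibration. Consequently
\begin{equation}\label{slices}
\mfld(\cB)_{/X}\simeq(\snglr_n)_{/X}
\end{equation}
for every $\cB$-manifold $X$. Any diagram of singular manifolds over $X$ is in
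this way a diagram of $\cB$-manifolds over $X$.

\section{Homology theories}

In this section we prove Theorem~\ref{main}. We abbreviate $\cD=\disk(\cB)$ and
$\cM=\mfld(\cB)$, and write $i\colon\cD\to\cM$ for the inclusion. A
\emph{$\disk(\cB)$-algebra} is an object $A$ of
$\Alg_{\disk(\cB)}(\cC^\ot)=\Fun^\ot(\cD,\cC)$. Its \emph{factorization
homology} is the left Kan extension
\[
\int_XA=\colim\bigl(\cD_{/X}\to\cD\xrightarrow{A}\cC\bigr).
\]

\subsection{The axioms}\label{axioms}

We begin by spelling out the bar construction of a collar-gluing. Let $\cJ$ be
the following topological category. Its objects are the finite subsets
$T\subset(-1,1)$. A morphism $T\to T'$ is an order-preserving smooth embedding
$e\colon\RR\smallsetminus T\to\RR\smallsetminus T'$ that fixes every point
outside $(-1,1)$.

Such an $e$ determines an order-preserving map $\alpha\colon T'\to T$ by the
rule
\[
e(x)<t'\iff x<\alpha(t').
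\]
This assignment is functorial and locally constant. The embeddings inducing a
given $\alpha$ form a convex set. This set is nonempty: choose disjoint closed
intervals $I_t\subset(-1,1)$, arranged in the order of $T$, with
$\alpha^{-1}(t)\subset I_t$, and map $\RR\smallsetminus T$ onto their
complement. So $\cJ$ is equivalent to the opposite $\Delta_+^{\op}$ of the
augmented simplex category, with $T=\emptyset$ as the terminal object.

Given a collar-gluing $X=X_-\cup_{\RR\times V}X_+$, consider the open subsets
\[
X_T=X\smallsetminus h^{-1}(T).
\]
A morphism $e$ acts on them by $e\times1_V$ on the collar and by the identity on
$\{|h|>1\}$. This gives a functor $\cJ\to\snglr_n$ with $X_\emptyset=X$. When
$X$ is a $\cB$-manifold we obtain, by~\eqref{slices}, the \emph{bar diagram}
$\Delta^{\op}\to\cM_{/X}$. Its term in degree $p=|T|-1$ is
\begin{equation}\label{terms}
X_T\cong X_-\sqcup(\RR\times V)^{\sqcup p}\sqcup X_+.
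\end{equation}
The face maps merge adjacent summands, and the degeneracy maps insert a collar.
A symmetric monoidal functor $H$ carries this diagram to the two-sided bar
construction, and the map from its colimit to $H(X)$ is the excision map
\[
H(X_-)\underset{H(\RR\times V)}{\ot}H(X_+)\longrightarrow H(X).
\]

\begin{definition}\label{homology}
A \emph{resolution} of a $\cB$-manifold $X$ is either the bar diagram of a
collar-gluing of $X$, or the diagram $\NN\to\cM_{/X}$ given by open subsets
$X_0\subset X_1\subset\cdots$ with union $X$. A \emph{homology theory} is a
symmetric monoidal functor $H\colon\cM\to\cC$ that carries every resolution to a
colimit diagram. Homology theories span the full subcategory
$\bH(\mfld(\cB),\cC^\ot)\subset\Fun^\ot(\cM,\cC)$.
\end{definition}

\begin{remark}
This is the definition of~\cite[\S3.6]{aft1}, with two points made explicit.
First, the map $h$ of Definition~\ref{collar} is introduced there only when the
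excision map is constructed, in~\cite[\S3.3]{aft1}. Second, the preservation of
sequential colimits refers to increasing open unions, as is spelled out
in~\cite{aft3}.
\end{remark}

\begin{cor}\label{induction}
Let $\cG$ be a class of $\cB$-manifolds that contains $\cD$ and is closed under
equivalences and finite disjoint unions. Suppose that $X\in\cG$ whenever all
terms of some resolution of $X$ lie in $\cG$. Then $\cG$ contains every
$\cB$-manifold.
\end{cor}

\begin{proof}
Consider the singular $n$-manifolds that lie in $\cG$ for every choice of
$\cB$-structure. This class satisfies (a) and (c) by hypothesis, and satisfies
(b) by~\eqref{terms}. Apply Theorem~\ref{generation}.
\end{proof}

\subsection{The universal homology theory}

Left Kan extension and restriction form an adjunction
\[
i_!\colon\cP(\cD)\rightleftarrows\cP(\cM)\colon i^*.
\]
Both functors preserve colimits, and the unit $1\to i^*i_!$ is an equivalence
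because $i$ is fully faithful. By (L3) and (L4), $i_!$ is symmetric monoidal and
$i^*$ is lax symmetric monoidal. Composing $i^*$ with the Yoneda embedding gives
\[
\EE\colon\cM\longrightarrow\cP(\cD),\qquad \EE_X(D)=\Map_\cM(D,X).
\]

\begin{prop}\label{universal}
The functor $\EE$ is a homology theory.
\end{prop}

The proof takes three lemmas.

\begin{lemma}\label{monoidal}
The functor $i^*$, and hence $\EE$, is symmetric monoidal.
\end{lemma}

\begin{proof}
We first check that
\begin{equation}\label{split}
\sqcup\colon\cD_{/X}\times\cD_{/Y}\longrightarrow\cD_{/X\sqcup Y}
\end{equation}
is an equivalence. By~\eqref{slices} we may ignore $\cB$. The functor is
essentially surjective because basics are connected. Now take $D_1,D_2$ over $X$
and $D_1',D_2'$ over $Y$. The corresponding mapping space in $\cD_{/X\sqcup Y}$
is a homotopy fiber of
\[
\Emb(D_1\sqcup D_1',D_2\sqcup D_2')\longrightarrow
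\Emb(D_1\sqcup D_1',X\sqcup Y).
\]
The base point lies in the open and closed subspace
$\Emb(D_1,X)\times\Emb(D_1',Y)$, whose preimage is
$\Emb(D_1,D_2)\times\Emb(D_1',D_2')$. Hence~\eqref{split} is fully faithful.

Since $1\to i^*i_!$ is a monoidal equivalence, $i^*$ preserves the unit object,
and the structure map $i^*F\ot i^*G\to i^*(F\ot G)$ is an equivalence when $F$
and $G$ are represented by objects of $\cD$. Both sides preserve colimits in
each variable, so it remains to treat $F$ and $G$ represented by $X,Y\in\cM$.
Taking colimits over $(D,D')\in\cD_{/X}\times\cD_{/Y}$, we have a commutative
square
\[
\xymatrix{
\colim\,\EE_D\ot\EE_{D'}\ar[r]\ar[d]_\simeq&\EE_X\ot\EE_Y\ar[d]\\
\colim\,\EE_{D\sqcup D'}\ar[r]&\EE_{X\sqcup Y}.
}
\]
Every presheaf is the colimit of the representables over it. So the top map is
an equivalence, and by~\eqref{split} the bottom map is one as well.
\end{proof}

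\begin{lemma}\label{descent}
Let $q\mapsto O_q$ be an order-preserving family of open subsets of a
$\cB$-manifold $X$, indexed by a poset. Suppose that $\{q\mid F\subset O_q\}$ is
weakly contractible for every finite subset $F\subset X$. Then
$\colim_q\EE_{O_q}\to\EE_X$ is an equivalence.
\end{lemma}

\begin{proof}
Fix $D\in\cD$, and let $D_0\subset D$ be the finite set of centers of its
basics. For $O\subset X$ open, consider the open subset
\[
E(O)=\{f\mid f(D_0)\subset O\}\subset\Emb(D,X).
\]
The hypothesis, applied to the sets $F=f(D_0)$, shows that the family $E(O_q)$
satisfies the condition of~(L1). The inclusion $\Emb(D,O)\subset E(O)$ is
natural in $O$, and it is a weak equivalence by Lemma~\ref{shrink} below.
Therefore $\Emb(D,X)$ is the homotopy colimit of the spaces $\Emb(D,O_q)$.

As $\cM\to\snglr_n$ is a right fibration, there are homotopy pullbacks
\[
\Map_\cM(D,O_q)\simeq\Map_\cM(D,X)\times_{\Emb(D,X)}\Emb(D,O_q),
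\]
naturally in $q$. Colimits of spaces are stable under pullback, and so
$\colim_q\EE_{O_q}(D)\simeq\EE_X(D)$.
\end{proof}

Let $P$ be the poset of nonempty finite subsets of $(-1,1)$, ordered by reverse
inclusion. The inclusions $\RR\smallsetminus T\subset\RR\smallsetminus T'$ make
$P$ a subcategory of $\cJ$. The resulting functor $P\to\Delta^{\op}$ regards $T$
as a linearly ordered set.

\begin{lemma}\label{cofinal}
The functor $P\to\Delta^{\op}$ is cofinal.
\end{lemma}

\begin{proof}
By (L2) we must show, for each $p\geq0$, that the poset of pairs consisting of
$T\in P$ and an order-preserving map $T\to[p]$ is weakly contractible. Partially
order $Q=(-1,1)\times[p]$ by declaring
\[
(t,j)\prec(t',j')\iff t<t'\text{ and }j\leq j'.
\]
Taking graphs identifies our pairs with the nonempty finite chains in $Q$. The
classifying space in question is thus the barycentric subdivision of that of
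$Q$. Every finite subset of $Q$ has an upper bound $(t,p)$, with $t$ close to
$1$. So $Q$ is directed, and hence weakly contractible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{universal}]
By Lemma~\ref{monoidal}, it remains to consider resolutions. For an increasing
union, a finite subset of $X$ lies in all but finitely many of the $X_j$, and
Lemma~\ref{descent} applies.

For a collar-gluing, Lemma~\ref{cofinal} identifies the excision map with
\[
\colim_{T\in P}\EE_{X_T}\longrightarrow\EE_X.
\]
A finite set $F$ lies in $X_T$ exactly when $T$ avoids $h(F)$. The sets $T\in P$
with this property form a nonempty family closed under finite unions, hence a
weakly contractible poset. Again Lemma~\ref{descent} applies.
\end{proof}

\subsection{Characterization of homology theories}

\begin{lemma}\label{built}
The functor $i^*$ carries $\cP_\sigma(\cM)$ into $\cP_\sigma(\cD)$.
\end{lemma}

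\begin{proof}
The subcategory $\cP_\sigma(\cD)$ contains the representables and is closed
under tensor products and $\sigma$-colimits. By Proposition~\ref{universal}, the
class of those $X$ with $\EE_X\in\cP_\sigma(\cD)$ satisfies the hypotheses of
Corollary~\ref{induction}. So $i^*$ carries all representables into
$\cP_\sigma(\cD)$. It also preserves $\sigma$-colimits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas~\ref{monoidal} and~\ref{built}, we have an adjunction
\[
i_!\colon\cP_\sigma(\cD)\rightleftarrows\cP_\sigma(\cM)\colon i^*
\]
of symmetric monoidal functors that preserve $\sigma$-colimits. Its unit and
counit are monoidal, and its unit is invertible. Apply $\Fun^\ot_\sigma(-,\cC)$.
Precomposition with $i^*$ is left adjoint to precomposition with $i_!$, with
unit $F\to Fi^*i_!$ and counit $Gi_!i^*\to G$. Through (L3) this becomes an
adjunction
\[
L\colon\Fun^\ot(\cD,\cC)\rightleftarrows\Fun^\ot(\cM,\cC)\colon\rho
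\]
with invertible unit. Here $\rho$ is restriction along $i$, and
$LA=\overline A\circ\EE$, where $\overline A\colon\cP_\sigma(\cD)\to\cC$ is the
symmetric monoidal extension of $A$ that preserves $\sigma$-colimits.

By the uniqueness in (L3), $\overline A$ is the restriction of the
colimit-preserving extension of $A$ to $\cP(\cD)$. Hence, naturally in $X$,
\[
LA(X)=\overline A(\EE_X)\simeq\colim_{D\in\cD_{/X}}A(D)=\int_XA,
\]
so $L$ is factorization homology. Since $\EE$ is a homology theory and
$\overline A$ preserves $\sigma$-colimits, $LA$ is a homology theory.

It remains to show that the counit $L\rho H\to H$ is invertible when $H$ is a
homology theory. Let $\cG$ be the class of $\cB$-manifolds at which it is an
equivalence. This class contains $\cD$, by a triangle identity and the
invertibility of the unit. It is closed under disjoint unions, because the
counit is monoidal. It contains $X$ whenever it contains the terms of a
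resolution of $X$, because $L\rho H$ and $H$ are both homology theories. By
Corollary~\ref{induction}, it contains every $\cB$-manifold.
\end{proof}

\begin{remark}
The equivalence itself uses only that $\cC$ has $\sigma$-colimits and that its
tensor product preserves them in each variable. Other colimits served only to
recognize $L$ as a Kan extension.
\end{remark}

\begin{remark}
Smoothness enters only through (S1)--(S3). These remain true if, throughout
\S\ref{defs}, one allows all stratum-preserving open embeddings as morphisms and
uses the compact-open topology. Theorems~\ref{main} and~\ref{gen-intro}
therefore hold for topological singular manifolds, with the same proofs. Taking
$\cB$ to be the full subcategory on $\RR^n$ gives the characterization
of~\cite{af} for topological manifolds of any dimension, in the form that allows
arbitrary noncompact manifolds and includes the axiom on increasing unions.
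\end{remark}

\section{Elementary topology of basics}

Two statements about a basic $U=\RR^d\times C(Z)$ were postponed. Their proofs
use only (S1)--(S3).

\subsection{Polar coordinates}\label{polar-proof}

\begin{proof}[Proof of Lemma~\ref{polar}]
Let $\RR_{>0}$ act on $U$ by scaling $u$ and $s$ together. Choose a smooth
function $\psi\colon[0,\infty)\to[1,\infty)$ with $\psi(t)=1$ for $t\leq1$ and
$\psi(t)=t$ for $t\geq2$. Put
\[
\nu[u,s,z]=
\begin{cases}
|u|\,\psi(s/|u|)&u\neq0,\\
s&u=0.
\end{cases}
\]
This function is continuous, homogeneous of degree one, and positive away from
the center. It is proper because $Z$ is compact. It equals $|u|$ where
$s\leq|u|$ and equals $s$ where $s\geq2|u|$, so it is a smooth function of
$(u,s)$ where $s>0$.

Let $\Sigma=\nu^{-1}(1)$ and $\pi(x)=\nu(x)^{-1}x$. Then
\[
(\nu,\pi)\colon U\smallsetminus\{0\}\longrightarrow\RR_{>0}\times\Sigma
\]
is a homeomorphism. The map $\pi$ identifies $\{|u|=1\}=S^{d-1}\times C(Z)$ with
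$\Sigma\cap\{u\neq0\}$, and $\{s=1\}=\RR^d\times Z$ with $\Sigma\cap\{s>0\}$.
These two open sets cover $\Sigma$. The transition map is
$(\theta,s,z)\mapsto(\theta/s,z)$, the product of $1_Z$ with a diffeomorphism
$S^{d-1}\times\RR_{>0}\cong\RR^d\smallsetminus\{0\}$. So $\Sigma$ is a singular
$(n-1)$-manifold.

In these coordinates $(\nu,\pi)$ is given by
\begin{align*}
[u,s,z]&\longmapsto\bigl(|u|,\;u/|u|,\;[s/|u|,z]\bigr)&&\text{on }\{s<|u|\},\\
[u,s,z]&\longmapsto\bigl(\nu(u,s),\;u/s,\;z\bigr)&&\text{on }\{s>0\}.
\end{align*}
The first formula rescales the cone by a smooth positive function of $u$ and
then applies a diffeomorphism to $u$. Since $\nu(u,s)=s\,\nu(u/s,1)$, the second
is the product of $1_Z$ with a diffeomorphism
$\RR^d\times\RR_{>0}\cong\RR_{>0}\times\RR^d$. Both are isomorphisms onto open
subsets, by (S2). Their domains cover $U\smallsetminus\{0\}$, so $(\nu,\pi)$ is
an isomorphism by (S1).
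\end{proof}

\subsection{Shrinking}

\begin{lemma}\label{shrink}
Let $D$ be a finite disjoint union of basics, with set of centers $D_0$, and let
$O\subset X$ be open. Then the inclusion
\[
\Emb(D,O)\subset E(O)=\{f\in\Emb(D,X)\mid f(D_0)\subset O\}
\]
is a weak homotopy equivalence.
\end{lemma}

\begin{proof}
For $t\geq0$ let $b_t(x)=x/\sqrt{1+tx^2}$. This is a smooth family of increasing
self-embeddings of $\RR$ fixing $0$, with $b_0$ the identity and
$|b_t|<t^{-1/2}$ for $t>0$. On each basic of $D$ put
\[
\beta_t[u,s,z]=\bigl[b_t(u_1),\dots,b_t(u_d),\,b_t(s),\,z\bigr].
\]
By (S2) this is a path in $\Emb(D,D)$ that starts at the identity and fixes
$D_0$. As each $Z$ is compact, every neighborhood of $D_0$ contains $\beta_t(D)$
for large $t$.

Let $K$ be a closed disk of any dimension $m\geq0$, and let
\[
f\colon(K,\partial K)\longrightarrow\bigl(E(O),\Emb(D,O)\bigr)
\]
be continuous. The adjoint map $K\times D\to X$ carries $K\times D_0$ into $O$.
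By the compactness of $K$, it carries $K\times\beta_\tau(D)$ into $O$ for some
$\tau$. Precomposition with $\beta_t$, for $0\leq t\leq\tau$, preserves both
$E(O)$ and $\Emb(D,O)$. It therefore deforms $f$, as a map of pairs, to a map
into the subspace $\Emb(D,O)$. So the inclusion is surjective on path components
and all of its relative homotopy groups vanish.
\end{proof}

\end{document}
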